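\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
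\newcommand{\bone}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\newcommand{\bb}{{\bullet}}
\newcommand{\ww}{{\circ}}
\newcommand{\uRep}{\underline{\mathrm{Rep}}}
\newcommand{\uPerm}{\underline{\mathrm{Perm}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}

\title{A gap theorem for Adams fixed objects and the Delannoy category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Snowden and Snyder characterized the Delannoy category by the existence of a generator $X$ that is fixed by the second Adams operation and has all exterior powers simple. We assume only that $X$ and $\lw^2X$ are simple. Theorem~A says that the category is then the Delannoy category or the representation category of the non-abelian group of order~21, unless the length of $\lw^nX$ grows at least like $(n!)^{1/2-o(1)}$. Theorem~B rules out the case that Snowden and Snyder left open, and so removes the Schur functor hypothesis from their structure theorem. Theorem~C answers one of their questions: Adams operations are trivial for every oligomorphic group that preserves a total order and carries a regular measure.
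\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Delannoy category $\cD$, studied by Harman, Snowden, and Snyder \cite{HSS}, is a semi-simple pre-Tannakian category on whose Grothendieck group every Adams operation is the identity. Snowden and Snyder \cite{SS} showed that $\cD$ can be recognized from this property, provided that every exterior power of a generator is simple. In this paper we determine much of what happens when only the first two exterior powers are assumed simple.

\subsection{Adams operations}

Throughout, $k$ is an algebraically closed field of characteristic $\ne 2,3,5,7$, as in \cite{SS}. Let $\cC$ be a semi-simple pre-Tannakian category over $k$, let $p$ be a prime different from the characteristic, and let $\zeta\in k$ be a primitive $p$th root of unity. The Adams operation $\psi^p$ is the additive endomorphism of the Grothendieck group $\rK(\cC)$ given by
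\[
\psi^p[X]=[(X^{\otimes p})_1]-[(X^{\otimes p})_{\zeta}],
\]
where the subscripts denote eigenspaces of the cyclic permutation of the factors; compare \cite{Benson}. Thus $\psi^2[X]=[\Sym^2X]-[\lw^2X]$. We study objects $X$ satisfying two conditions:
\begin{enumerate}[(i)]
\item The class $[X]$ is fixed by $\psi^2$.
\item $X$ and $\lw^2X$ are simple.
\end{enumerate}
Together these amount to a single fusion rule: $X\otimes X\cong X\oplus Y\oplus Y$ with $X$ and $Y$ simple (Proposition~\ref{prop:fusion}). Two examples appear in \cite{SS}. One is the basic simple object $L_\bb$ of $\cD$. The other is a three dimensional irreducible representation $V$ of the non-abelian group $\HH$ of order~21.

\subsection{Characterization of Delannoy}

By \cite[Theorem~A]{SS}, if a generator $X$ of $\cC$ satisfies (i) and $\lw^nX$ has length one for every $n$, then $\cC\cong\cD$. Our main theorem shows that, given (i) and (ii), a very weak bound on these lengths is enough.

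\begin{maintheorem}\label{thm:A}
Let $\cC$ be a semi-simple pre-Tannakian category generated by an object $X$ satisfying {\rm(i)} and {\rm(ii)}. Exactly one of the following holds:
\begin{enumerate}[(a)]
\item There is a tensor equivalence $\Rep(\HH)\to\cC$ taking $V$ to $X$.
\item There is a tensor equivalence $\cD\to\cC$ taking $L_\bb$ to $X$.
\item We have $\len(\lw^nX)\ge (n!)^{1/2-o(1)}$ as $n\to\infty$.
\end{enumerate}
In particular, $\cC$ is the Delannoy category as soon as $\lw^4X\ne0$ and, for some $\epsilon>0$, we have $\len(\lw^nX)\le(n!)^{1/2-\epsilon}$ for infinitely many $n$.
\end{maintheorem}

We know no example of (c) and expect that there is none, but we have not proved this; see \S\ref{s:comments}. The next theorem applies without any growth condition.

\begin{maintheorem}\label{thm:B}
Let $\cC$ and $X$ be as in Theorem~\ref{thm:A}, and suppose that $\lw^4X\ne0$, i.e., that we are not in case {\rm(a)}. Then:
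\begin{enumerate}[(a)]
\item $X$ is not a summand of $\bS_{(2,1)}(X)$, and there is a tensor functor $\Phi\colon\cD\to\cC$, unique up to isomorphism, with $\Phi(L_\bb)=X$.
\item $\cC\cong\uRep(G,\mu)$, where $\mu$ is a regular measure on an oligomorphic group $(G,\Omega)$ that preserves a total order and is transitive on $n$-element subsets for $n\le4$.
\item Every simple object of $\cC$ has dimension $\pm1$, and every $\psi^p$ is the identity on $\rK(\cC)$.
\end{enumerate}
\end{maintheorem}

The closest earlier result is \cite[Theorem~C]{SS}. There it is a hypothesis that $X$ is not a summand of $\bS_{(2,1)}(X)$, transitivity is obtained for $n\le3$, and the Adams operations are shown to fix $[X]$. Whether that hypothesis can fail when $\lw^4X\neq0$ is the open ``Case~IIb'' of \cite[\S5]{SS}. Theorem~\ref{thm:B}(a) shows that it cannot.

\subsection{General categories with trivial Adams operations}

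Theorem~\ref{thm:B}(c) is an instance of the following result.

\begin{maintheorem}\label{thm:C}
Let $(G,\Omega)$ be an oligomorphic group preserving a total order on $\Omega$, and let $\mu$ be a regular $k$-valued measure for $G$. Then the Karoubi envelope $\uRep(G,\mu)$ of $\uPerm(G,\mu)$ is a semi-simple pre-Tannakian category. Its simple objects have dimension $\pm1$, and every $\psi^p$ is the identity on its Grothendieck group.
\end{maintheorem}

This gives a positive answer to \cite[Question~1.3]{SS}, where semi-simplicity was an assumption. For $\GG=\Aut(\bR,<)$ the theorem recovers results of \cite{HS1,HSS}. It also covers the two test cases proposed in \cite{SS}, the wreath product $\GG\wr\GG$ and Kriz's Delannoy tree category.

\subsection{Outline of proofs}

To exclude Case~IIb, we study the convolution operator on the internal endomorphisms $X\otimes X^*$. Traces show that it is idempotent. On the other hand, if the product on $X$ is not associative, then a calculation closely related to \cite[Proposition~5.4]{SS} shows that commutators are eigenvectors whose eigenvalue is a primitive sixth root of unity. Once this case is gone, \cite{SS} and \cite{HS2} provide an ordered oligomorphic group with a regular measure.

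For such a group, the measure puts a canonical total order on the orbits of each open subgroup, and the measures of the orbits alternate between $+1$ and $-1$. This is related to the analysis of ordered \'etale algebras in \cite[\S7]{CHS} and of colored orders in \cite{Snowden}. We use it twice.

First, the largest orbit gives a notion of generic point. If $G$ is transitive on triples but not on $n$-subsets for all $n$, we show that one point can record two independent positions in a generic sequence. This forces factorial orbit growth, and leads to Theorem~\ref{thm:A}. Generic sequences are what model theorists call Morley sequences, and the idea that coding a grid forces fast growth comes from the work of Macpherson \cite{Macpherson} and Braunfeld--Laskowski \cite{BL}. Our argument does not use their theorems.

Second, alternation lets us define the category over $\bZ$. A trace congruence of the kind used in \cite[\S7]{HS1} shows that it is semi-simple modulo every prime, so its endomorphism rings are products of matrix rings over $\bZ$. Theorem~\ref{thm:C} then follows by computing a Herbrand quotient.

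\subsection{Terminology and notation}

We use the conventions of \cite{SS}. In particular, tensor categories and tensor functors are $k$-linear and symmetric, $\bone$ is the unit object, and $\Gamma=\Hom(\bone,-)$. We write $\len$ for length and $\tau$ for the symmetry of $X\otimes X$. For a totally ordered set $\Omega$, we write $\Omega^{(n)}$ for the set of increasing $n$-tuples. We use freely that simple objects of a semi-simple pre-Tannakian category have non-zero dimension.

\section{Adams fixed objects}\label{s:fixed}

In this section $\cC$ is a semi-simple pre-Tannakian category.

\subsection{First comments}

\begin{proposition}\label{prop:fusion}
A simple object $X$ satisfies {\rm(i)} and {\rm(ii)} if and only if $X\otimes X\cong X\oplus Y\oplus Y$ for some simple object $Y$.
\end{proposition}

\begin{proof}
If (i) and (ii) hold, take $Y=\lw^2X$. Conversely, suppose $Y$ is given, and put $d=\dim X$. Then $\dim Y=\binom d2=\dim\lw^2X$, and this is non-zero. Write $\lw^2X\cong X^{\oplus a}\oplus Y^{\oplus b}$ with $a\le1$ and $b\le2$, so that $ad+(b-1)\binom d2=0$. If $a=0$ then $b=1$, which gives (i) and (ii). If $a=1$ then $b$ is $0$ or $2$.

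If $b=0$ then $d=\dim Y=3$. The object $\lw^3X$ has dimension~1 and is a summand of $X\otimes\lw^2X\cong X\oplus Y\oplus Y$. Thus $1\in\{0,3,6,9\}$ in $k$, which is false. If $b=2$ then $\tau=-\id$. Bending a strand in this identity shows that the identity of $X\otimes X^*$ factors through $\bone$. So $X$ is invertible and $X\otimes X$ is simple, again a contradiction.
\end{proof}

\subsection{The trichotomy}

We collect the results of \cite{SS} that we need.

\begin{proposition}[Snowden--Snyder]\label{prop:SS}
Let $X$ be a generator of $\cC$ satisfying {\rm(i)} and {\rm(ii)}.
\begin{enumerate}[(a)]
\item If $\lw^4X=0$, there is an equivalence $\Rep(\HH)\to\cC$ taking $V$ to $X$.
\item If $\lw^4X\ne0$, then $\bone$, $X$, $X^*$, $\lw^2X$, $\lw^2X^*$ are pairwise non-isomorphic, and there is a multiplicity free simple decomposition
\[
X\otimes X^*\cong\bone\oplus X\oplus X^*\oplus Y_1\oplus Y_2.
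\]
Either neither $Y_i$ is among the five simples above {\rm(Case~I)}, or $\{Y_1,Y_2\}=\{\lw^2X,\lw^2X^*\}$ and $\dim X=-1$ {\rm(Case~II)}.
\item In Case~I, $X$ is not a summand of $\bS_{(2,1)}(X)$, and there is a faithful tensor functor $\Phi\colon\cD\to\cC$ with $\Phi(L_\bb)=X$, unique up to isomorphism. Moreover, $\cC\cong\uRep(G,\mu)$ for an oligomorphic group $(G,\Omega)$ preserving a total order and a regular measure $\mu$, and $X\oplus\bone\oplus X^*$ corresponds to $\sC(\Omega)$.
\item In Case~II, let $m\colon X\otimes X\to X$ and $\delta\colon X\to X\otimes X$ be non-zero. Then $m$ is not associative or $\delta$ is not co-associative.
\end{enumerate}
\end{proposition}

In the numbering of \cite{SS}, part (a) is Proposition~2.11; part (b) is Propositions~2.7 and~2.8; part (c) is Proposition~2.7(c), Theorem~4.8, and Theorem~4.12 together with its proof; and part (d) is Corollary~4.10 and Proposition~5.3.

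\subsection{Case~II}

\begin{theorem}\label{thm:noII}
Case~II does not occur.
\end{theorem}

Suppose that $X$ belongs to Case~II, so that $\dim X=-1$ and $\dim\lw^2X=1$. The object $X$ occurs once in $X\otimes X$, inside $\Sym^2X$. Thus $m$ and $\delta$ are unique up to scalars and satisfy $m\tau=m$ and $\tau\delta=\delta$. We normalize them so that $m\delta=\id$. Put
\[
\gamma=(\id\otimes m)(\delta\otimes\id),\qquad \gamma'=\tau\gamma\tau=(m\otimes\id)(\id\otimes\delta).
\]
We use abstract indices: upper indices are outputs, lower indices are inputs, and repeated indices are contracted. For instance, $\gamma^{ab}_{xy}=\delta^{as}_xm^b_{sy}$. We also write $xy$ for $m(x\otimes y)$ and $x_{(1)}\otimes x_{(2)}$ for $\delta(x)$. All such formulas are names for string diagrams, and so make sense in $\cC$. Since $\Gamma(X)=\Gamma(X\otimes X)=0$, we have
\begin{equation}\label{eq:vanish}
\delta^{as}_a=0,\qquad \delta^{as}_x\delta^{xt}_a=0.
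\end{equation}

The next lemma is essentially contained in \cite[\S5]{SS}. We include the short proof.

\begin{lemma}\label{lem:gamma}
The maps $\gamma$ and $\gamma'$ are idempotent, and
\[
\gamma+\gamma'=\id+\delta m,\qquad m\gamma=m\gamma'=m,\qquad\gamma\delta=\gamma'\delta=\delta.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:vanish}, we have $\tr\gamma=\delta^{xs}_xm^y_{sy}=0$ and $\tr\gamma^2=(\delta^{as}_x\delta^{xt}_a)(m^b_{sy}m^y_{tb})=0$. The endomorphism $N^s_t=\delta^{as}_ym^y_{ta}$ of $X$ is a scalar with trace $\tr(m\delta)=\dim X$, so $N=\id$. Hence $\tr(\gamma\tau)=\tr N=-1$ and $\tr((\gamma\tau)^2)=\tr N^2=-1$.

Identify $\End(X\otimes X)$ with $k\times\rM_2(k)$ so that $\delta m=(1,0)$ and $\tau=(1,\mathrm{diag}(1,-1))$. The categorical trace of $(g,M)$ is $-g+\tr M$. Write $\gamma=(g,\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right))$. The four traces above give
\[
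a+d=g,\quad a-d=g-1,\quad a^2+d^2+2bc=g^2,\quad a^2+d^2-2bc=g^2-1.
\]
The only solution is $g=1$, $a=d=\frac12$, $bc=\frac14$. All the assertions follow.
\end{proof}

Regard $E=X\otimes X^*$ as the internal endomorphism object of $X$. Let $\Theta\colon E\to E$ be convolution with the identity, $T\mapsto m(\id\otimes T)\delta$. In indices,
\[
\Theta(T)^b_x=m^b_{sy}\,T^y_a\,\delta^{sa}_x.
\]

\begin{lemma}\label{lem:Theta}
The map $\Theta$ is idempotent.
\end{lemma}

\begin{proof}
Since $E$ is multiplicity free, $\Theta$ acts by a scalar on each of its five simple summands. The summands $\bone$, $X$, and $X^*$ are the images of the maps given by $\id^y_a$, $m^y_{az}$, and $\delta^{yf}_a$. Composing these with $\Theta$ gives $m\delta=\id$, $m\gamma=m$, and $\gamma'\delta=\delta$. So $\Theta$ acts by~1 on these three summands, whose dimensions add up to $-1$. Let $\theta_1$ and $\theta_2$ be the eigenvalues on the other two, each of which has dimension~1. By \eqref{eq:vanish},
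\[
\tr\Theta=m^y_{sy}\delta^{sa}_a=0,\qquad\tr\Theta^2=(m^y_{tb}m^b_{sy})(\delta^{sa}_x\delta^{tx}_a)=0.
\]
Therefore $\theta_1+\theta_2=\theta_1^2+\theta_2^2=1$, and so $\{\theta_1,\theta_2\}=\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noII}]
By Proposition~\ref{prop:SS}(d), after replacing $X$ with $X^*$ if necessary, we may assume that $m$ is not associative. The space
\[
M=\Hom(X^{\otimes3},X)\cong\Hom(X\otimes X,X\otimes X^*)
\]
has dimension three. It contains the maps
\[
m_1(x,y,z)=x(yz),\qquad m_2(x,y,z)=y(xz),\qquad m_3(x,y,z)=z(xy),
\]
which are permuted by $\fS_3$ and are not all equal. By Lemma~\ref{lem:gamma}, each $m_i$ composes with $(\delta\otimes\id)\delta$ to give $\id_X$, so their sum is non-zero. The resulting map from the permutation representation $k^3$ to $M$ is thus non-zero on both irreducible summands. Hence the $m_i$ form a basis of $M$.

Let $a\in\End(X\otimes X)$ act on the right of $M$ by $f\cdot a=f\circ(a\otimes\id)$. Then $\tau$ exchanges $m_1$ and $m_2$ and fixes $m_3$. Lemma~\ref{lem:gamma} gives $m_1\cdot\delta m=m_3$ and $m_3\cdot\gamma'=m_3$. The map
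\[
(m_1\cdot\gamma')(x,y,z)=(xy_{(1)})(y_{(2)}z)
\]
is symmetric in $x$ and $z$. We can therefore write
\[
m_1\cdot\gamma'=\alpha m_2+\beta(m_1+m_3),
\]
and composing with $(\delta\otimes\id)\delta$ shows that $\alpha=1-2\beta$. From $\gamma+\gamma'=\id+\delta m$ and $\tau\gamma'=\gamma\tau$ we get
\begin{equation}\label{eq:m1gamma}
m_1\cdot\gamma=(1-\beta)(m_1+m_3)-\alpha m_2,\qquad m_2\cdot\gamma'=(1-\beta)(m_2+m_3)-\alpha m_1.
\end{equation}
Now compare coefficients of $m_1$ in the identity $(m_1\cdot\gamma')\cdot\gamma'=m_1\cdot\gamma'$. This gives $\beta^2-\alpha^2=\beta$, that is,
\begin{equation}\label{eq:beta}
3\beta^2-3\beta+1=0.
\end{equation}

Let $c\colon X\otimes X\to E$ send $y\otimes z$ to the commutator $x\mapsto y(zx)-z(yx)$. Under adjunction $c$ corresponds to $m_2-m_3$, so $c\ne0$. The composition $\Theta c$ corresponds to
\[
x_{(1)}\big(y(zx_{(2)})\big)-x_{(1)}\big(z(yx_{(2)})\big)=(m_1\cdot\gamma)(x,z,y)-(m_1\cdot\gamma)(x,y,z).
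\]
Exchanging $y$ and $z$ fixes $m_1$ and exchanges $m_2$ and $m_3$. So by \eqref{eq:m1gamma} the right side is $(1-\beta+\alpha)(m_2-m_3)$. Thus $\Theta c=\theta c$ with $\theta=2-3\beta$. By \eqref{eq:beta},
\[
\theta^2-\theta=9\beta^2-9\beta+2=-1.
\]
This contradicts Lemma~\ref{lem:Theta}.
\end{proof}

\section{Ordered oligomorphic groups}\label{s:ordered}

Throughout this section, $(G,\Omega)$ is an oligomorphic group preserving a total order on $\Omega$, and $\mu$ is a regular $k$-valued measure for $G$.

\subsection{Oligomorphic tensor categories}

We recall some notions from \cite{HS1}. For a finite subset $B\subset\Omega$, let $G_B$ be its pointwise stabilizer. A subgroup is open if it contains some $G_B$. For an open subgroup $U$, a \emph{$U$-set} will always have finitely many orbits and open stabilizers. The measure assigns an element $\mu(Y)\in k$ to each $U$-set $Y$. It is unchanged by shrinking $U$ or conjugating, it is additive, and it satisfies Fubini's theorem. Regularity implies that $\mu(Y)\ne0$ for every transitive $U$-set $Y$.

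The tensor category $\uPerm(G,\mu)$ has an object $\sC(Y)$ for each $G$-set $Y$. Morphisms $\sC(Y)\to\sC(Z)$ are $G$-invariant functions on $Z\times Y$, composed by convolution, and $\sC(Y)\otimes\sC(Z)=\sC(Y\times Z)$. The trace of an endomorphism $a$ is $\int_Ya(y,y)\,dy$, and $\dim\Gamma(\sC(Y))$ is the number of orbits on $Y$.

\subsection{Ordering the orbits}

Let $U$ be an open subgroup and let $W$ be a $U$-set with an invariant total order. For $U$-orbits $Y$ and $Z$ in $W$, put
\[
c(Y,Z)=\mu\{y\in Y: y<z\},\qquad a(Y)=c(Y,Y),
\]
where $z$ is any point of $Z$. For $Y\ne Z$, write $Y\prec Z$ if $c(Y,Z)=\mu(Y)$. This does not mean that every point of $Y$ is less than every point of $Z$.

\begin{lemma}\label{lem:order}
We have the following:
\begin{enumerate}[(a)]
\item $\mu(Y)=2a(Y)+1$ and $a(Y)\in\{0,-1\}$. In particular, $\mu(Y)=\pm1$.
\item $c(Y,Z)$ is $0$ or $\mu(Y)$.
\item $\prec$ is a total order on the set of $U$-orbits in $W$.
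\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=a(Y)$ and $c=c(Y,Z)$, allowing $Z=Y$. Computing the measure of the set of pairs $y<y'$ in $Y$ in two ways gives $\mu(Y)a=\mu(Y)(\mu(Y)-a-1)$. So $\mu(Y)=2a+1$.

If $y\in Y$ and $z\in Z$ satisfy $y<z$, and $T$ is any orbit, then
\begin{equation}\label{eq:between}
\mu\{t\in T:y<t<z\}=c(T,Z)-c(T,Y)-\delta_{T,Y}.
\end{equation}
Consider the set of triples $y<y'<z$ in $Y\times Y\times Z$. Integrating first over $y$, its measure is $ac\mu(Z)$. Integrating first over $y'$, it is $(c-a-1)c\mu(Z)$. Thus $c(c-\mu(Y))=0$, which is (b). Taking $Z=Y$ gives $a(a+1)=0$, which completes (a).

For $Y\ne Z$ we have $\mu(Y)\mu(Z)=c(Y,Z)\mu(Z)+c(Z,Y)\mu(Y)$. By (b), exactly one of $Y\prec Z$ and $Z\prec Y$ holds. Finally, suppose $Y\prec T\prec Z$. Fibering over $t$, the set of triples $y<t<z$ in $Y\times T\times Z$ has measure $\mu(Y)\mu(T)\mu(Z)\ne0$. By \eqref{eq:between}, this is a multiple of the measure $c(Y,Z)\mu(Z)$ of the set of pairs $y<z$. So $c(Y,Z)\ne0$, and $Y\prec Z$.
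\end{proof}

\begin{lemma}\label{lem:alternate}
Suppose that $U$ is transitive on $W$. Let $Y_1\prec\cdots\prec Y_r$ be the orbits of an open subgroup of $U$ on $W$. Then $r$ is odd and $\mu(Y_j)=(-1)^{j-1}\mu(W)$.
\end{lemma}

\begin{proof}
Measuring the set of points of $W$ below a point of $Y_j$ gives
\[
a(W)=\mu(Y_1)+\cdots+\mu(Y_{j-1})+a(Y_j).
\]
For $j=1$ this says $\mu(Y_1)=\mu(W)$. Subtracting consecutive equations gives $a(Y_{j+1})=-1-a(Y_j)$, that is, $\mu(Y_{j+1})=-\mu(Y_j)$. Since the $\mu(Y_j)$ sum to $\mu(W)\ne0$, the number $r$ is odd.
\end{proof}

\subsection{Generic sequences}

In this subsection, assume that $\Omega$ is non-empty and has no largest element. For a finite subset $B\subset\Omega$, let $P(B)$ be the $\prec$-largest $G_B$-orbit on $\Omega$. Clearly $gP(B)=P(gB)$ for $g\in G$.

\begin{lemma}\label{lem:generic}
Every point of $P(B)$ is larger than every point of $B$. If $B\subset B'$ then $P(B')\subset P(B)$.
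\end{lemma}

\begin{proof}
Let $b\in B$. Then $\{b\}$ is an orbit, and any other orbit $Z$ lies on one side of $b$. By definition, $\{b\}\prec Z$ exactly when $Z$ lies above $b$. Such orbits exist, so $P(B)$ is one of them.

Next, let $Y$ be the $G_B$-orbit containing $P(B')$, and let $T$ be a different $G_B$-orbit. Then $T$ is a union of $G_{B'}$-orbits, each of which precedes $P(B')$. For $z\in P(B')$, we thus have $\mu\{t\in T:t<z\}=\mu(T)$. This says $T\prec Y$. Hence $Y=P(B)$.
\end{proof}

Call $(b_1,\ldots,b_N)$ \emph{generic} if $b_i\in P(\{b_1,\ldots,b_{i-1}\})$ for all $i$. By the lemma, generic sequences are increasing, and a subsequence of a generic sequence is generic. By induction on $N$, the generic sequences of length $N$ form a single $G$-orbit. Let $f_n$ be the number of $G$-orbits on $\Omega^{(n)}$.

\begin{theorem}\label{thm:growth}
Suppose $f_1=f_2=f_3=1$. Then either $f_n=1$ for all $n$, or $f_n\ge(n!)^{1-o(1)}$.
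\end{theorem}

\begin{proof}
Suppose that some $f_n$ exceeds~1, and let $r\ge3$ be minimal with $f_{r+1}>1$. Then every increasing $r$-tuple is generic, but some increasing $(r+1)$-tuple is not. Fix a generic sequence $(b_1,\ldots,b_N)$, with underlying set $B$.

We claim that for all $s\ge1$ and $s+r-1\le t\le N$ there is a point $y_{s,t}$, with $b_s<y_{s,t}<b_{s+1}$, such that the $(r+1)$-tuple
\begin{equation}\label{eq:tuple}
(b_s,\ y_{s,t},\ b_{s+1},\ldots,b_{s+r-2},\ b_u)
\end{equation}
is not generic for $u=t$, but is generic for $t<u\le N$. (Here $b_{s+1}$ does occur in the tuple, as $r\ge3$.)

Take a non-generic increasing $(r+1)$-tuple. Since $f_r=1$, we can move it by $G$ so that deleting its second entry $y$ leaves $(b_s,\ldots,b_{s+r-2},b_t)$. Now choose $b'_{t+1},\ldots,b'_N$ successively, with
\[
b'_u\in P(\{b_1,\ldots,b_t,\ y,\ b'_{t+1},\ldots,b'_{u-1}\}).
\]
The $r$-tuple $(b_s,y,b_{s+1},\ldots,b_{s+r-2})$ is increasing, and hence generic. By Lemma~\ref{lem:generic}, it stays generic when any $b'_u$ is appended. By the same lemma, $(b_1,\ldots,b_t,b'_{t+1},\ldots,b'_N)$ is generic, so some $g\in G$ carries it to $(b_1,\ldots,b_N)$. As $g$ fixes $b_1,\ldots,b_t$, the point $y_{s,t}=gy$ proves the claim.

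The $G_B$-orbit of $y_{s,t}$ determines $s$ through the order. It then determines $t$, as the largest $u$ for which \eqref{eq:tuple} is not generic. We have therefore found $T=\binom{N-r+2}{2}$ points outside $B$ that lie in distinct $G_B$-orbits.

Adjoining $n-N$ of these points to $B$ produces $\binom{T}{n-N}$ subsets of size $n$. Suppose that $g\in G$ carries one of these sets to another, and that $B$ occupies the same positions in their increasing enumerations. Then $g\in G_B$, so the two sets are equal. There are at most $2^n$ possible sets of positions, and so
\[
f_n\ge2^{-n}\binom{T}{n-N}\ge2^{-n}\Big(\frac Tn\Big)^{n-N}
\]
whenever $T\ge n>N$. Taking $N=\lceil n/\log n\rceil$ gives $\log f_n\ge(1-o(1))\,n\log n$.
\end{proof}

\subsection{An integral form}

Let $\sS$ be the class of finite disjoint unions of $G$-orbits on powers of $\Omega$. It is closed under products and fiber products. Each member of $\sS$ has an invariant total order: order the orbits arbitrarily, and each orbit lexicographically. By Lemma~\ref{lem:order}, for transitive $Y\in\sS$ there is a unique integer $\varepsilon(Y)=\pm1$ that maps to $\mu(Y)$ in $k$. For a map $f\colon Y\to Z$ of transitive members of $\sS$, put $\varepsilon(f)=\varepsilon(Y)/\varepsilon(Z)$. This lifts the measure of a fiber of $f$.

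\begin{lemma}
The rule $\varepsilon$ is a $\bZ$-valued measure on $\sS$, in the relative sense of \cite[\S2.6]{CHS}.
\end{lemma}

\begin{proof}
Clearly $\varepsilon$ is multiplicative and takes the value~1 on isomorphisms. It remains to check the base change axiom. Let $Z'\to Z$ be a map of transitive members of $\sS$, and let $f_j\colon Y_j\to Z'$ be the projections from the orbits of $Y\times_ZZ'$. We must show that $\sum_j\varepsilon(f_j)=\varepsilon(f)$ in $\bZ$. Choose $z'\in Z'$ lying over $z\in Z$. The fiber $f^{-1}(z)$ is a transitive ordered set for the stabilizer of $z$, and the fibers $f_j^{-1}(z')$ are its orbits under the stabilizer of $z'$. By Lemma~\ref{lem:alternate}, the signs $\varepsilon(f_j)$ can be arranged in an alternating sequence of odd length that starts with $\varepsilon(f)$.
\end{proof}

The construction of $\uPerm$ therefore yields a rigid $\bZ$-linear symmetric monoidal category, with objects $\sC(Y)$ for $Y\in\sS$ and invariant $\bZ$-valued functions as morphisms. Let $\cP$ be its Karoubi envelope. Extension of scalars gives a symmetric monoidal functor $S\mapsto S_k$ from $\cP$ to $\uRep(G,\mu)$, and $\Hom(S_k,T_k)=\Hom(S,T)\otimes k$. Every transitive $G$-set is a quotient of a member of $\sS$, with fibers of non-zero measure. So every object of $\uRep(G,\mu)$ is a summand of $\sC(Y)_k$ for some $Y\in\sS$.

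\begin{lemma}\label{lem:free}
Let $Y\in\sS$, let $p$ be any prime, and let $\Delta\subset Y^p$ be the diagonal. The group generated by the cyclic permutation $\sigma$ acts freely on the set of $G$-orbits in $Y^p\setminus\Delta$.
\end{lemma}

\begin{proof}
Suppose $\sigma y=gy$ with $y\in Y^p$ and $g\in G$. Then $g$ permutes the finite set of entries of $y$ and preserves their order. So $g$ fixes each entry, $\sigma y=y$, and $y\in\Delta$.
\end{proof}

\begin{proposition}\label{prop:split}
For $Y\in\sS$, the ring $H=\End_{\cP}(\sC(Y))$ is isomorphic to a product $\prod_i\rM_{n_i}(\bZ)$. Under this isomorphism, the categorical trace is $\sum_i d_i\tr_i$, where $\tr_i$ is the matrix trace on the $i$th factor and $d_i=\pm1$.
\end{proposition}

\begin{proof}
The indicator functions $1_O$ of the orbits on $Y\times Y$ form a $\bZ$-basis of $H$. The trace of $1_O1_{O'}$ is $\varepsilon(O)=\pm1$ if $O'$ is the transpose of $O$, and is zero otherwise. So the trace form on $H$ is unimodular.

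For $a\in H$ and any prime $p$, Lemma~\ref{lem:free} gives
\[
\tr(a^p)=\int_{Y^p}a(y_1,y_2)a(y_2,y_3)\cdots a(y_p,y_1)\equiv\int_Ya(y,y)^p\equiv\tr(a)\pmod p.
\]
Indeed, the integrand and the measure are $\sigma$-invariant, so the orbits off the diagonal contribute a multiple of $p$. It follows that nilpotent elements of $H/pH$ have trace zero. The Jacobson radical of $H/pH$ thus lies in the kernel of the trace form, and vanishes. As $\bF_p$ is perfect, $H/pH$ is separable over $\bF_p$.

We now use standard facts on separable algebras \cite[Ch.~II]{DI}. Since $H$ is finite over $\bZ$ and separable modulo every prime, it is separable over $\bZ$. Its center is then finite \'etale over $\bZ$, and $H$ is an Azumaya algebra over its center. By Minkowski's theorem, the center is a product of copies of $\bZ$. The Brauer group of $\bZ$ is trivial and finitely generated projective $\bZ$-modules are free, so $H\cong\prod_i\rM_{n_i}(\bZ)$. Any trace on $H$ has the form $\sum_i d_i\tr_i$ with $d_i\in\bZ$, and unimodularity forces $d_i=\pm1$.
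\end{proof}

\section{The main theorems}\label{s:main}

\subsection{Theorem~\ref{thm:C}}

Keep the notation of \S\ref{s:ordered}. Call an object $S$ of $\cP$ \emph{basic} if $\End(S)=\bZ$. Any finite collection of objects of $\cP$ consists of summands of a single $\sC(Y)$. So Proposition~\ref{prop:split} shows that every object of $\cP$ is a sum of basic objects, that there are no non-zero maps between non-isomorphic basic objects, and that basic objects have dimension $\pm1$. Extending scalars, we see that $\uRep(G,\mu)$ is semi-simple, and that its simple objects are the $S_k$ with $S$ basic. It is rigid, with finite dimensional $\Hom$ spaces and $\End(\bone)=k$, and so it is pre-Tannakian.

It remains to compute $\psi^p$. Let $S$ and $T$ be basic. The cyclic group $C=\langle\sigma\rangle$ of order $p$ acts on the lattice $M=\Hom_{\cP}(T,S^{\otimes p})$. The characteristic polynomial of $\sigma$ has the form
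\[
(x-1)^a(1+x+\cdots+x^{p-1})^b.
\]
As $p$ is invertible in $k$, the coefficient of $[T_k]$ in $\psi^p[S_k]$ is $a-b$. The Herbrand quotient of a lattice depends only on its rational span \cite[Ch.~VIII]{Serre}. It equals $p$ for $\bZ$ and $p^{-1}$ for $\bZ[e^{2\pi i/p}]$. Hence
\begin{equation}\label{eq:herbrand}
|\hat H^0(C,M)|\,/\,|\hat H^1(C,M)|=p^{a-b}.
\end{equation}

Write $S$ as the image of an idempotent $e$ on $A=\sC(Y)$, with $Y\in\sS$. We have a $C$-equivariant decomposition $A^{\otimes p}=A\oplus\sC(Y^p\setminus\Delta)$, where $C$ acts trivially on $A$. By Lemma~\ref{lem:free}, the module $\Hom(T,\sC(Y^p\setminus\Delta))$ is induced from the trivial group, and so has no Tate cohomology. Therefore
\[
\hat H^0(C,\Hom(T,A^{\otimes p}))=\Hom(T,A)/p,\qquad\hat H^1(C,\Hom(T,A^{\otimes p}))=0.
\]
The module $M$ is the summand of $\Hom(T,A^{\otimes p})$ cut out by the equivariant idempotent $e^{\otimes p}$. This idempotent acts on Tate cohomology through its diagonal block $A\to A$. That block is the function $e(y,y')^p$, which is congruent to $e(y,y')$ modulo $p$. We conclude that $\hat H^0(C,M)=\Hom(T,S)/p$ and $\hat H^1(C,M)=0$. By \eqref{eq:herbrand}, the integer $a-b$ is~1 if $T\cong S$, and~0 otherwise. Thus $\psi^p[S_k]=[S_k]$, and Theorem~\ref{thm:C} is proved. \qed

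\subsection{Theorem~\ref{thm:B}}

Let $X$ be as in the theorem. By Theorem~\ref{thm:noII}, it belongs to Case~I. Proposition~\ref{prop:SS}(c) then gives part (a), along with $(G,\Omega)$ and $\mu$. Part (c) follows from Theorem~\ref{thm:C}. It remains to show that $f_n=1$ for $n\le4$.

In $\cD$ we have $\sC(\bR)\cong L_\bb\oplus\bone\oplus L_\ww$, with $L_\ww=L_\bb^*$. Hence $\Phi(\sC(\bR))\cong\sC(\Omega)$. Let $s(n,j)$ be the number of surjections from an $n$-element set to a $j$-element set. Then $\Omega^n$ is the disjoint union over $j$ of $s(n,j)$ copies of $\Omega^{(j)}$, and likewise for $\bR^n$. So
\begin{equation}\label{eq:count}
\sum_js(n,j)f_j=\dim\Gamma(\sC(\Omega)^{\otimes n})=\sum_js(n,j)\dim\Gamma(\Phi(\sC(\bR^{(j)}))).
\end{equation}
By induction on $n$, we obtain
\begin{equation}\label{eq:fn}
f_n=\dim\Gamma(\Phi(\sC(\bR^{(n)}))).
\end{equation}

For $n\le4$, the space $\Gamma(\sC(\Omega)^{\otimes n})$ is a sum of spaces $\Hom(P,Q)$, where $P$ and $Q$ are tensor products of at most two copies of $X$ or $X^*$. By Proposition~\ref{prop:SS}(b), the dimensions of these spaces are the same for all objects in Case~I. One such object is $L_\bb$. So for $n\le4$ we have $\dim\Gamma(\sC(\Omega)^{\otimes n})=\dim\Gamma(\sC(\bR)^{\otimes n})=\sum_js(n,j)$. Now \eqref{eq:count} gives $f_n=1$ for $n\le4$. \qed

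\subsection{Theorem~\ref{thm:A}}

We need one more observation, to pass from orbits to exterior powers.

\begin{lemma}\label{lem:length}
In the setting of Theorem~\ref{thm:B}, we have $f_n\le\len(\lw^nX)^2$.
\end{lemma}

\begin{proof}
By \cite[Proposition~8.5]{HSS}, the objects $\lw^nL_\bb$ and $\lw^nL_\ww$ are the simples indexed by the two constant words of length $n$. By definition \cite[\S4]{HSS}, these are the submodules of $\sC(\bR^{(n)})$ generated by the indicator functions of boxes $I_1\times\cdots\times I_n$, where $I_1<\cdots<I_n$ are half-open intervals. The intervals are all closed on the right for one word, and all closed on the left for the other.

The product of the indicator functions of $\prod_i(u_i,a_i]$ and $\prod_i[a_i,v_i)$ is the point mass at $(a_1,\ldots,a_n)$, which generates $\sC(\bR^{(n)})$. Thus multiplication
\[
\lw^nL_\bb\otimes\lw^nL_\ww\to\sC(\bR^{(n)})
\]
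is surjective, and hence split. Applying $\Phi$ and using \eqref{eq:fn}, we find
\[
f_n\le\dim\Gamma(\lw^nX\otimes\lw^nX^*)=\dim\End(\lw^nX)\le\len(\lw^nX)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The three cases are mutually exclusive, since for large $n$ the length of $\lw^nX$ is~0 in (a) and~1 in (b). If $\lw^4X=0$, then (a) holds by Proposition~\ref{prop:SS}(a). Otherwise Theorem~\ref{thm:B} applies. The set $\Omega$ has no largest element, as $G$ is transitive on it and it has more than one point. We can therefore apply Theorem~\ref{thm:growth}.

If $f_n\ge(n!)^{1-o(1)}$, then (c) holds by Lemma~\ref{lem:length}. Suppose instead that $f_n=1$ for all $n$. Then $G$ has as many orbits on $\Omega^{i+j}$ as $\GG$ has on $\bR^{i+j}$. So the injective map
\[
\Phi\colon\Hom(\sC(\bR)^{\otimes i},\sC(\bR)^{\otimes j})\to\Hom(\sC(\Omega)^{\otimes i},\sC(\Omega)^{\otimes j})
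\]
is bijective for all $i$ and $j$. Every object of $\cD$ is a summand of a sum of tensor powers of $\sC(\bR)$, and so $\Phi$ is fully faithful. Its essential image is closed under summands, tensor products, and duals, and contains the generator $X$. Thus $\Phi$ is an equivalence, and (b) holds.
\end{proof}

\section{Some comments on the remaining case}\label{s:comments}

The strongest possible form of Theorem~\ref{thm:A} would say that (i) and (ii) alone force $\cC$ to be $\Rep(\HH)$ or $\cD$. We have not been able to prove or disprove this. By Theorem~\ref{thm:B} and the proof of Theorem~\ref{thm:A}, it would follow from a statement about permutation groups.

\begin{conjecture}
Let $(G,\Omega)$ be an oligomorphic group that preserves a total order and has a regular measure. If $G$ is transitive on $\Omega^{(n)}$ for $n\le4$, then it is transitive on $\Omega^{(n)}$ for all $n$.
\end{conjecture}

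The measure is essential here: the automorphism group of the generic ordered 5-uniform hypergraph is transitive on $\Omega^{(4)}$ but not on $\Omega^{(5)}$. Theorem~\ref{thm:growth} proves the conjecture when $f_n\le(n!)^{1-\epsilon}$ for some $\epsilon>0$ and infinitely many $n$.

The conclusion also holds in the weakly o-minimal case, where every orbit of every $G_B$ on $\Omega$ is a finite union of convex sets. Indeed, Herwig, Macpherson, Martin, Nurtazin, and Truss \cite{HMMNT} showed that an $\aleph_0$-categorical weakly o-minimal structure that is 3-indiscernible is $n$-indiscernible for all $n$. Lemmas~\ref{lem:order} and~\ref{lem:alternate} show that, as far as the measure can detect, the orbits of $G_B$ always behave like a sequence of intervals and points. We do not know whether this is an adequate substitute for convexity.

\end{document}
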